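\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{Stable cycles and coexistence of periods in piecewise linear maps with one discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Varley-Gradwell-Hassell population model reaches chaos through continua of neutral cycles which may have two different periods. We study this phenomenon for all maps of the line with two affine branches. The itineraries of their attracting and neutral cycles are completely determined, with no contraction hypothesis. This locates every bisecting bifurcation of the family. Apart from one trivial map, the population model is the only member in which continua of different periods coexist.
\end{abstract}

\begin{keyword}
piecewise linear map\sep bisecting bifurcation\sep symbolic dynamics\sep coexistence of attractors
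\end{keyword}
\end{frontmatter}

\section{Introduction}

When a cycle of a piecewise linear map loses stability, an iterate of the map may coincide with the identity on a whole interval. Such events are called degenerate \cite{SG} or bisecting \cite{BOR} bifurcations. They are among the critical cases left out of the classification of border collisions in \cite{JB}. Botella-Soler, Oteo and Ros \cite{BOR} analysed one of them in the Varley-Gradwell-Hassell (VGH) map, which in logarithmic variables is
\begin{equation}\label{eq:VGH}
z\mapsto z+2\quad(z\le\xi),\qquad z\mapsto(1-b)z+2\quad(z>\xi),\qquad b>1 .
\end{equation}
They showed that it occurs only at $b=2$, and that for non-integer $\xi>0$ two continua coexist, with periods $2\lfloor\xi\rfloor+2$ and $2\lfloor\xi\rfloor+4$.

Here both slopes and both offsets are arbitrary. To find the bisecting bifurcations one must then know which cycles can be stable. For two contracting branches the answer is classical: there are at most two cycles, their itineraries are those of rotations, and their rotation numbers are Farey neighbours \cite{Leonov,GGT,GAK}. The case of two increasing branches is also understood \cite{Keener,DFY}. When one branch is decreasing and expanding, particular period-adding and period-incrementing families have been computed \cite{GT,ASS,GASGS,book}, but we know of no complete list. We obtain that list. It contains a family of itineraries indexed by two integers, for which both the rotation rule and the Farey rule fail in general.

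Section \ref{sec:map} states the results and settles the elementary cases. Section \ref{sec:loc} finds the remaining cycles algebraically, and Section \ref{sec:geo} shows with a return map that there are no others. Section \ref{sec:coex} lists the bisecting bifurcations and the coexisting cycles. Section \ref{sec:disc} compares the results with earlier work.

\section{The two-branch map}\label{sec:map}

We consider
\begin{equation}\label{eq:f}
f(x)=\begin{cases}f_L(x)=\alpha x+\mu,&x\le0,\\ f_R(x)=\beta x+\nu,&x>0,\end{cases}\qquad\alpha\beta\ne0 .
\end{equation}
With $x=z-\xi$, the VGH map is the case $\alpha=1$, $\beta=1-b$, $\mu=2$, $\nu=2-b\xi$. The change $x\mapsto-x$ exchanges the branches, so three cases suffice: $\alpha,\beta>0$; $\alpha>0>\beta$; and $\beta\le\alpha<0$.

The \emph{code} of a cycle is the shortest word $v$ in $L,R$, up to cyclic shifts, whose repetition is its itinerary. If $v$ has $i$ letters $L$ and $j$ letters $R$, its multiplier is $m=\alpha^i\beta^j$. The cycle and its code are \emph{attracting} if $|m|<1$, \emph{neutral} if $|m|=1$, and \emph{stable} in either case. They are \emph{mixed} if both letters occur.

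We assume that cycles avoid $0$. This loses no codes or pairs of codes, because moving the discontinuity slightly to the right preserves any finite set of cycles. The period of a cycle is the length $|v|$, unless $m=-1$ and the period is $2|v|$. In that case the midpoints of $x$ and $f^{|v|}(x)$ form a cycle of period $|v|$ with the same code, and we work with it.

A neutral cycle is surrounded by a \emph{continuum} of cycles, of period $|v|$ if $m=1$ and $2|v|$ if $m=-1$. Conversely, an interval on which an iterate is the identity contains neutral cycles. Thus $f$ is at a bisecting bifurcation exactly when it has a neutral code.

\subsection{The words and the results}

Let $P,Q\ge1$ be coprime. The Christoffel word $C_{P,Q}$ is the code of the rotation $i\mapsto i+Q \bmod (P+Q)$, with letter $L$ for $0\le i<P$. Replacing each $R$ by $RR$ in it gives the word $E_{P,Q}$.

For odd $Q$ we define a third word. Put $u_1=P-Q$ and
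\begin{equation}\label{eq:u}
\begin{array}{lll}
s_j=RR,&u_{j+1}=u_j+2P,&\text{if }u_j<0,\\
s_j=L,&u_{j+1}=u_j-Q,&\text{if }u_j\ge0 .
\end{array}
\end{equation}
Stop at the first index $N$ with $u_N=0$, and set
\[
O_{P,Q}=R\,s_1s_2\cdots s_N .
\]
We have $-Q\le u_j<2P$ and $u_j\equiv P-jQ \pmod{2P+Q}$, and $Q$ is invertible modulo $2P+Q$. Hence $N=P+(Q-1)/2$, the numbers $u_1,\dots,u_N$ are distinct, and the word has $P$ letters $L$ and $Q$ letters $R$. For instance,
\[
O_{P,1}=RL^P,\quad O_{1,Q}=R^QL,\quad O_{2,3}=R^3L^2,\quad O_{4,3}=RLR^2L^3 .
\]
For $Q\ge3$, let $j_*$ be the index of the largest negative $u_j$, and put $O^*_{P,Q}=Rs_1\cdots s_{j_*-1}L$. Finally, let $\psi$ be the substitution $L\mapsto LR$, $R\mapsto R$.

\begin{theorem}\label{th:codes}
The stable codes of \eqref{eq:f} are $L$, $R$ and the following:
\begin{enumerate}
\item[(i)] $C_{P,Q}$, if $\alpha,\beta>0$;
\item[(ii)] $E_{P,Q}$ and $O_{P,Q}$, if $\alpha>0>\beta$;
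\item[(iii)] $LR$, $\psi(E_{P,Q})$ and $\psi(O_{P,Q})$, if $\beta\le\alpha<0$.
\end{enumerate}
For suitable parameters each of these words occurs as an attracting code, and also as a neutral code.
\end{theorem}

\begin{theorem}\label{th:pairs}
The map has at most two stable codes. If there are two, they contain the letters in different proportions. For $\alpha>0>\beta$, the pairs that can coexist are exactly
\[
\{L,R\},\qquad\{RL^k,RL^{k+1}\}\ \ (k\ge0),\qquad\{O_{P,Q},O^*_{P,Q}\}\ \ (Q\ge3).
\]
\end{theorem}

\begin{theorem}\label{th:bis}
The bisecting bifurcations of \eqref{eq:f} are exactly those of Table \ref{tab}. Suppose that continua of two different periods coexist. Then, up to an affine change of variable and the value at the discontinuity, $f$ is either the VGH map with $b=2$ and non-integer $\xi>0$, or the map with $f_L(x)=x$ and $f_R(x)=1-x$.
\end{theorem}

The bound of two codes follows from a standard argument. For a stable code $v$, the points that follow $vv$ without meeting $0$ form an open interval $Z\ne\mathbb R$. On $Z$ the map $f^{2|v|}$ has slope $m^2\in(0,1]$ and a fixed point, so it sends $Z$ into itself. A finite endpoint of $Z$ is carried to $0$ by one of the partial compositions of the branches. Therefore all points close to $0$ on one side follow a shift of $vvv\cdots$. There are only two sides.

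\subsection{Two positive slopes}\label{sec:pp}

A mixed cycle requires $\mu>0>\nu$. This excludes the stable codes $L$ and $R$, which require $\mu\le0$ and $\nu\ge0$ respectively. Put
\[
\Delta=f_R(\mu)-f_L(\nu)=(\beta-1)\mu-(\alpha-1)\nu,\qquad\phi(x)=f_L(x)-x .
\]
Then $\phi\circ f_L=\alpha\phi$ and $\phi\circ f_R=\beta\phi-\Delta$. Start at a negative point $x_0$ of the cycle whose image is positive, so that $\phi(x_0)>0$. One turn gives $(m-1)\phi(x_0)=c\Delta$ with $c>0$. Hence the cycle is stable if and only if $\Delta\le0$, and neutral if and only if $\Delta=0$.

Orbits increase along runs of $L$ and decrease along runs of $R$, so mixed cycles lie in $(\nu,\mu)$. If $\Delta\le0$, the images of their positive points lie below the images of their negative points. On a finite union of mixed cycles, numbered in increasing order, $f$ therefore acts as a rotation. Thus all mixed cycles have the same code, and it is some $C_{P,Q}$.

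\subsection{Two negative slopes}\label{sec:mm}

Let $\beta\le\alpha<0$. A stable cycle requires $|\alpha|\le1$. If $x$ and $f(x)$ are both negative, the segment joining them is then invariant. So in a stable code other than $L$, every $L$ is followed by $R$.

Delete from such a cycle the images of its negative points. The result is a cycle, with the same multiplier, of the map $g$ with branches
\[
g_L=f_R\circ f_L,\qquad g_R=f_R .
\]
The slopes of $g$ are $\alpha\beta>0>\beta$. Conversely, a cycle of $g$ with code $v$ gives a cycle of $f$ with code $\psi(v)$ if and only if $f_L(x)>0$ at its negative points, that is,
\begin{equation}\label{eq:lift}
g(x)<\nu\quad\text{at every negative point $x$ of the cycle.}
\end{equation}
This reduces case (iii) to case (ii).

\subsection{Slopes of opposite sign}\label{sec:pm}

From here to the end of Section \ref{sec:geo}, $\alpha>0$ and $\beta=-B<0$. A mixed cycle requires $\mu>0$, which excludes the stable code $L$. The code $RL^k$, $k\ge1$, occurs exactly when the fixed point of $G_k=f_L^k\circ f_R$ lies in $(0,\mu)$, that is,
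\begin{equation}\label{eq:RLk}
0<\alpha^k\nu+\mu(1+\alpha+\dots+\alpha^{k-1})<\mu(1+\alpha^kB).
\end{equation}

\subsubsection{$\nu\le0$}

Every $R$ is now followed by $L$. For $\mu>0$, the return map to $(0,\mu)$ has the decreasing branches $G_k$, defined on the consecutive intervals $J_k=(0,\mu)\cap G_k^{-1}(0,\mu)$.

A stable mixed cycle visits some $J_k$ with $\alpha^kB\le1$. Then $G_k^{-1}(0,\mu)$ has length at least $\mu$, so $J_k$ shares an endpoint with $(0,\mu)$. If $J_k=(0,d)$ with $d<\mu$, then $G_k(d)=0$. If $J_k=(d,\mu)$ with $d>0$, then $G_k(d)=\mu$. In every case $G_k(J_k)\subset J_k$, so the code is $RL^k$.

If $RL^k$ and $RL^{k'}$ are both stable, then $|k-k'|\le1$. Otherwise an intermediate index $k''$ would satisfy $\alpha^{k''}B\le1$, while $J_{k''}$ would share no endpoint with $(0,\mu)$.

\subsubsection{$\nu>0$}

The right branch has the fixed point $p=\nu/(1+B)>0$. In the variable $y=1-x/p$ the map becomes
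\begin{equation}\label{eq:y}
L:\ y\mapsto\alpha y-\delta\ \ (y>1),\qquad R:\ y\mapsto-By\ \ (y<1),\qquad\delta=\frac{\mu}{p}+\alpha-1 .
\end{equation}
Mixed cycles avoid $y=0$. Along a run of $R$ the sign of $y$ alternates, and the last point of the run is negative. Two consequences follow.

First, a mixed cycle containing $RR$ visits $0<y<1$. This forces $B>1$, since otherwise $|y|$ would stay below $1$ forever.

Second, a run has odd length exactly when it starts at a negative value $y=-z$. We call such a point an \emph{entry}. Being an image under $L$, it satisfies
\[
0<z<M:=\delta-\alpha .
\]
In particular, odd runs require $\delta>\alpha$.

If all runs of $R$ are even, the cycle induces a cycle of the map with increasing branches $f_L$ and $f_R^2$. For that map $\Delta=(B-1)\nu\delta$. By Section \ref{sec:pp}, the cycle is stable exactly when $\delta\le0$ and neutral exactly when $\delta=0$. Its code is then some $E_{P,Q}$, and only one such code can be present. It remains to study cycles with odd runs.

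\section{Localization of the cycles in parameter space}\label{sec:loc}

Between two consecutive entries an orbit follows a word
\[
h=Rs_1\cdots s_N,\qquad s_j\in\{L,RR\},\quad s_N=L ,
\]
which we call an \emph{excursion}. Let it have $P$ letters $L$ and $Q$ letters $R$. Then $Q$ is odd and the multiplier is $-\Lambda$, where $\Lambda=\alpha^PB^Q$. In this section we study cycles whose code is a single excursion.

Starting from $y=-z$, put $y_1=Bz$. Put $y_{j+1}=\alpha y_j-\delta$ if $s_j=L$, and $y_{j+1}=B^2y_j$ if $s_j=RR$. Let $l_j$ and $r_j$ count the blocks $L$ and $RR$ among $s_j,\dots,s_{N-1}$, and define
\[
d_j=\alpha^{-l_j}B^{-2r_j},\qquad S_j=\sum_{j\le k<N,\ s_k=L}\frac1{d_k}.
\]
Backward induction gives
\begin{equation}\label{eq:back}
y_j=d_j\Bigl(y_N+\frac\delta\alpha S_j\Bigr).
\end{equation}
Suppose $\delta>\alpha$ and $y_N>1$. Then all of $y_1,\dots,y_N$ are positive, and $y_k>\delta/\alpha>1$ whenever $k<N$ and $s_k=L$. So the orbit of $-z$ really performs the excursion $h$ if and only if
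\begin{equation}\label{eq:adm}
1<y_N<\delta/\alpha,\qquad y_j<1\ \text{ whenever }s_j=RR .
\end{equation}

The orbit closes when $y_1=B(\delta-\alpha y_N)$. Since $d_1=\alpha B/\Lambda$, equation \eqref{eq:back} gives
\[
y_N=\frac\delta\alpha\,\tau,\qquad z=\delta(1-\tau),\qquad\tau:=\frac{\Lambda-S_1}{1+\Lambda}<1 .
\]
Consequently the cycle with code $h$ exists if and only if
\begin{equation}\label{eq:window}
\rho<\frac\alpha\delta<\tau,\qquad\rho:=\max\bigl(\{0\}\cup\{d_j(\tau+S_j):s_j=RR\}\bigr).
\end{equation}
For a stable cycle these inequalities determine the word.

\begin{lemma}\label{lem:word}
If \eqref{eq:window} holds and $\Lambda\le1$, then $P$ and $Q$ are coprime and $h=O_{P,Q}$.
\end{lemma}

\begin{proof}
For $Q=1$ there is nothing to prove. Let $Q\ge3$, so that $t=B^{1/P}>1$. From $\tau>0$ we get $S_1<\Lambda$, and hence $d_k>1/\Lambda$ whenever $k<N$ and $s_k=L$. From $\rho<\tau$ we get $d_j<1$ whenever $s_j=RR$.

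Define the integers $u_j=Ql_j-2Pr_j$. Since $\alpha=\Lambda^{1/P}t^{-Q}$,
\begin{equation}\label{eq:du}
d_j=\Lambda^{-l_j/P}\,t^{u_j},\qquad1\le\Lambda^{-l_j/P}\le1/\Lambda .
\end{equation}
Therefore $u_j<0$ if $s_j=RR$, and $u_j>0$ if $s_j=L$ and $j<N$. Moreover $u_1=P-Q$ and $u_N=0$, and $u_{j+1}-u_j$ equals $2P$ or $-Q$ according as $s_j$ is $RR$ or $L$. This is the rule \eqref{eq:u}.

If $e=\gcd(P,Q)>1$, then $u_j/e$ would be the sequence of the coprime pair $(P/e,Q/e)$. That sequence vanishes at an index smaller than $N$, a contradiction.
\end{proof}

Conversely, take $h=O_{P,Q}$, $\alpha=t^{-Q}$ and $B=t^P$ with $t>1$. Then $\Lambda=1$, $d_j=t^{u_j}$ and $\tau=(1-S_1)/2$. The positive $u_k$ are distinct integers, so $S_1<1/(t-1)$. For $t\ge3$ it follows that
\begin{equation}\label{eq:real}
\frac{1+S_1}{1-S_1}<t,\qquad\rho\le\frac{1+S_1}{2t}<\tau .
\end{equation}
Thus the window \eqref{eq:window} is not empty, and every $O_{P,Q}$ occurs as a neutral code.

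For example, $(P,Q)=(2,3)$ gives $u=(-1,3,0)$, and the window is
\[
t^{-1}(1+t^{-3})<2\alpha/\delta<1-t^{-3}.
\]
It is non-empty exactly when $t>(1+\sqrt5)/2$.

\section{Geometrical explanation: the return map}\label{sec:geo}

We now show that a stable cycle cannot combine different excursions. Assume $M>0$. The domain $D_h$ of an excursion $h$ is the set of $z<M$ satisfying \eqref{eq:adm}. Different excursions have disjoint domains. The next entry is $-H_h(z)$, where $H_h(z)=\delta-\alpha y_N(z)$.

Every $y_j$ is an increasing affine function of $z$, so $y_N>1$ is the only condition that bounds $z$ from below. A non-empty domain is therefore an interval $(z_h^-,z_h^+)\subset(0,M)$ with $y_N(z_h^-)=1$, and
\begin{equation}\label{eq:H}
H_h(z)=M-\Lambda_h\,(z-z_h^-).
\end{equation}
In the cobweb diagram, every branch of the return map starts at the top edge and descends.

\begin{lemma}\label{lem:chain}
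Suppose $D_h\neq\emptyset$ and $\Lambda_h\le1$.
\begin{enumerate}
\item[(a)] $H_h(D_h)\subset(z_h^-,M)$ and $H_h(z_h^+)\ge z_h^-$.
\item[(b)] If $z_h^+<M$, then $y_j(z_h^+)=1$ for some $j$ with $s_j=RR$. For the least such $j$, the shorter excursion $h'=Rs_1\cdots s_{j-1}L$ has a non-empty domain, with $z_{h'}^-=z_h^+$ and $\Lambda_{h'}<\Lambda_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:H} and $z_h^+\le M$. It gives $H_h(z_h^+)>0$, so the inequality $y_N<\delta/\alpha$ is still strict at $z_h^+$. If $z_h^+<M$, one of the remaining inequalities $y_j<1$ must become an equality there.

Take the least such $j$. For $z$ slightly larger than $z_h^+$ we have $1<y_j(z)<\delta/\alpha$, and the earlier inequalities persist. Hence $z\in D_{h'}$, and $z_{h'}^-=z_h^+$. Finally $\Lambda_{h'}=d_j\Lambda_h$, and \eqref{eq:back} gives $1\ge d_j\,y_N(z_h^+)>d_j$.
\end{proof}

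Consider a stable cycle with an odd run. The product of the $\Lambda$'s of its excursions is at most $1$, so one of them, $h$, has $\Lambda_h\le1$. Apply (b) repeatedly; the process stops because the words get shorter. It shows that $(z_h^-,M)$ is covered, up to finitely many endpoints, by $D_h$ and domains to its right, all with $\Lambda\le1$. By (a) the next entry lies in one of these, and the same argument applies to it.

The sequence of domains visited thus never moves to the left. Being periodic, it is constant. So the code is a single excursion, and by Lemma \ref{lem:word} it is some $O_{P,Q}$. Together with Section \ref{sec:map}, this proves that every stable code is listed in Theorem \ref{th:codes}.

The same picture identifies the cycles that can accompany $O_{P,Q}$.

\begin{lemma}\label{lem:partner}
Suppose that $h=O_{P,Q}$ is a stable code and that $z_h^+<M$. Then $Q\ge3$, and the only domain to the right of $D_h$ is that of $O^*_{P,Q}$. It contains an entry of an attracting cycle with code $O^*_{P,Q}$.
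\end{lemma}

\begin{proof}
By Lemma \ref{lem:chain}(b), $h$ contains $RR$, so $Q\ge3$. Let $h'$ be as in that lemma.

At $z=z_h^+$ the orbit passes through $y=1$, where it uses the block $RR$, and then continues up to its next entry. So $\eta=H_h(z_h^+)$ is determined by the orbit of $y=1$ alone. Since $H_h$ is decreasing and has a fixed point in $D_h$, we have $\eta<z_h^+=z_{h'}^-$.

If $z_{h'}^+<M$, the same reasoning would give $H_{h'}(z_{h'}^+)=\eta$, contrary to Lemma \ref{lem:chain}(a). Hence $D_{h'}=(z_h^+,M)$. By \eqref{eq:H} this interval contains a fixed point of $H_{h'}$, which is attracting because $\Lambda_{h'}<1$.

To identify $h'$, it suffices to show that $y_j<y_{j_*}$ at $z=z_h^+$ for every $j\ne j_*$ with $s_j=RR$. Such an index has $u_j<u_{j_*}$.

If $j>j_*$, then $l_j\le l_{j_*}$ and $S_j\le S_{j_*}$, so the claim follows from \eqref{eq:back} and \eqref{eq:du}.

If $j<j_*$, compare the blocks $s_{j+i}$ and $s_{j_*+i}$ for $i=0,1,\dots$. The inequality $u_{j+i}<u_{j_*+i}$ persists while they agree. Since $u_N=0$, they first differ at some $i\le N-j_*$, and there $u_{j+i}<0\le u_{j_*+i}$. Hence $y_{j+i}\le1<y_{j_*+i}$. These two numbers are the images of $y_j$ and $y_{j_*}$ under the same increasing map, which proves the claim.
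\end{proof}

\section{Bisecting bifurcations and coexisting cycles}\label{sec:coex}

\subsection{The list of bifurcations}

\begin{table}[ht]
\caption{\label{tab}All bisecting bifurcations of \eqref{eq:f}, up to $x\mapsto-x$. The last column gives the period of the continuum. For $\beta\le\alpha<0$ one adds the codes $\psi(v)$, where $v$ is the code of a neutral cycle of $g$ satisfying \eqref{eq:lift}.}
\centering\footnotesize
\begin{tabular}{llll}
\hline
Slopes&Code&Conditions&Period\\
\hline
any&$L$&$\alpha=1,\ \mu=0$; or $\alpha=-1,\ \mu<0$&$1$; $2$\\
any&$R$&$\beta=1,\ \nu=0$; or $\beta=-1,\ \nu>0$&$1$; $2$\\
\hline
$\alpha,\beta>0$&$C_{P,Q}$&$\mu>0>\nu,\ \ \Delta=0,\ \ f_L^P\circ f_R^Q=\mathrm{id}$&$P+Q$\\
\hline
$\alpha>0>\beta$&$E_{P,Q}$&$\alpha^PB^{2Q}=1,\ \ B>1,\ \ \nu>0,\ \ \delta=0$&$P+2Q$\\
&$RL^P$&$\alpha^PB=1,\ \ 0<\alpha^P\nu+\mu\sum_{i=0}^{P-1}\alpha^i<2\mu$&$2(P+1)$\\
&$O_{P,Q}$, $Q\ge3$&$\alpha^PB^Q=1,\ \ \nu>0,\ \ \rho<\alpha/\delta<\tau$&$2(P+Q)$\\
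\hline
\end{tabular}
\end{table}

The first two rows of Table \ref{tab} are immediate, and the last two are \eqref{eq:RLk} and \eqref{eq:window}. The conditions for $C_{P,Q}$ and $E_{P,Q}$ are necessary by Sections \ref{sec:pp} and \ref{sec:pm}, since $\Delta=0$ says that the two branches commute.

They are also sufficient. Commuting branches with $\mu>0>\nu$ are either both translations or have a common fixed point $q\notin[\nu,\mu]$. In the coordinate $x$ or $\log|x-q|$, the map on $(\nu,\mu]$ is then a rotation, with rotation number $Q/(P+Q)$. Similarly, when $\delta=0$ the blocks $L$ and $RR$ act on $\alpha<y<B^2$ as a rotation in the coordinate $\log y$.

We can now finish the proof of Theorem \ref{th:codes}. The codes $L$ and $R$ clearly occur. Every word in (i) and (ii) occurs as a neutral code, by Table \ref{tab} and \eqref{eq:real}. To make the cycle attracting, decrease $\alpha$ slightly.
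\begin{itemize}
\item A cycle with code $O_{P,Q}$ persists, because its multiplier is $-1$.
\item For $C_{P,Q}$ and $E_{P,Q}$, shift the code so that it ends in $L$. The composition of the branches then increases strictly with $\mu$, and a small change of $\mu$ restores its fixed point.
\end{itemize}

For (iii), take one of these maps, with left slope below $1$ and $B>1$, as $g$. Put $f_R=g_R$ and $f_L=g_R^{-1}\circ g_L$; the slopes of $f$ satisfy $\beta<\alpha<0$. Condition \eqref{eq:lift} says that every image under $L$ in the cycle of $g$ has $y>-B$.

For $E_{P,Q}$ all these images are positive. For $O_{P,Q}$ only the entry $-z$ matters. In the notation of Section \ref{sec:loc} for $g$, take $t\ge3$ and let $\alpha/\delta$ increase to $\tau$. By \eqref{eq:real}, $z$ tends to $t^{-Q}(1+S_1)/(1-S_1)<1<B$. So \eqref{eq:lift} can be met, and it survives the perturbation above.

Finally, $LR$ is neutral for $\alpha\beta=1$, $\mu=\nu=0$, and attracting for $\alpha\beta<1$, $\mu>0>\nu$. This completes the proof of Theorem \ref{th:codes}.

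\subsection{Pairs of stable codes}

Let $\alpha>0>\beta$, and suppose that there are two stable codes. If one is $L$, there are no mixed cycles and the pair is $\{L,R\}$. Otherwise there are three cases.
\begin{itemize}
\item $\nu\le0$. The pair is $\{RL^k,RL^{k+1}\}$ by Section \ref{sec:pm}.

\item $\nu>0$ and $B\le1$. One code is $R$, and the other is some $RL^k$. If $k\ge2$, then $\tau>0$ gives $\alpha\le S_1<\Lambda\le\min(1,\alpha^k)$, which is impossible. So the pair is $\{R,RL\}$.

\item $\nu>0$ and $B>1$. A stable code $E_{P,Q}$ needs $\delta\le0$ and excludes any other code of its type, while odd runs need $\delta>\alpha$. So both codes are excursions. Lemma \ref{lem:partner}, applied to the one whose domain is on the left, gives $\{O_{P,Q},O^*_{P,Q}\}$.
\end{itemize}

All these pairs occur. For $\{L,R\}$ take $f_L(x)=x$, $f_R(x)=1-x$. For $\{RL^k,RL^{k+1}\}$ take the VGH map with $b=2$ and $k<\xi<k+1$.

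For the last pair take the slopes in \eqref{eq:real}. At $\alpha/\delta=\rho$, the solution $z$ of the closing equation has $y_N>1$, so $z<M$. It also has $y_j(z)=1$ for some $j$ with $s_j=RR$. By continuity $z_h^+<M$ when $\alpha/\delta$ is slightly larger than $\rho$, and Lemma \ref{lem:partner} applies.

In each pair the proportions of the letters differ. For the last pair this holds because both words are of type $O$, with different coprime counts. For positive slopes the only pair is $\{L,R\}$. For negative slopes, $\psi$ acts on the counts by an invertible linear map, and no word $\psi(v)$ has the same proportions as $L$. This proves Theorem \ref{th:pairs}.

As an example, $O_{P,2P+1}=R(RRL)^P$ has $j_*=1$, so its partner is $RL$. The counts $(P,2P+1)$ and $(1,1)$ have a determinant of modulus $P+1$. Coexisting stable cycles can thus be arbitrarily far from being Farey neighbours. For $P=2$, the map with $f_L(x)=(x+41)/32$ and $f_R(x)=5-4x$ has the neutral cycle
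\[
\tfrac{79}{64}\mapsto\tfrac1{16}\mapsto\tfrac{19}4\mapsto-14\mapsto\tfrac{27}{32}\mapsto\tfrac{13}8\mapsto-\tfrac32\mapsto\tfrac{79}{64}.
\]
It is surrounded by a continuum of period $14$, and it coexists with the attracting cycle $\{23/18,-1/9\}$.

\subsection{Coexistence of periods}

Suppose that continua of different periods coexist, so that there are two neutral codes. By Theorem \ref{th:pairs} their counts $(i,j)$ are linearly independent. The two equations $i\log|\alpha|+j\log|\beta|=0$ then force $|\alpha|=|\beta|=1$.

If $\alpha=\beta=1$, the pair is $\{L,R\}$ and both periods are $1$. If $\alpha=\beta=-1$, a mixed cycle contains neither $LL$ nor $RR$. The possible codes are then $L$, $R$ and $LR$, and every continuum has period $2$.

We are left with $\alpha=1$, $\beta=-1$. The pair $\{L,R\}$ requires $\mu=0<\nu$, which after rescaling is the trivial map of Theorem \ref{th:bis}. Any other pair requires $\mu>0$. Rescaling to $\mu=2$ and writing $\nu=2-2\xi$ gives the VGH map with $b=2$.

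For this map Table \ref{tab} shows that $R$ occurs when $\xi<1$, and that $RL^k$, $k\ge1$, occurs when $\xi-1<k<\xi+1$. Two codes are present exactly when $\xi$ is positive and not an integer. Their continua have periods $2\lfloor\xi\rfloor+2$ and $2\lfloor\xi\rfloor+4$, in agreement with \cite{BOR}. This proves Theorem \ref{th:bis}.

\section{Discussion of the results}\label{sec:disc}

The bifurcation studied in \cite{BOR} corresponds to the rows $R$ and $RL^P$ of Table \ref{tab} with $\alpha=1$. The table gives all the others. In particular, each coprime pair $(P,Q)$ with $Q\ge3$ odd contributes a piece of the hypersurface $\alpha^PB^Q=1$, with an explicit window for the offsets. The coexistence of periods observed in \cite{BOR} occurs at none of these further bifurcations, apart from the trivial map. Taking logarithms, the results also apply to every map of $(0,\infty)$ made of two non-constant power laws.

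Several ingredients are known. Section \ref{sec:pp} recovers results on piecewise linear Lorenz maps \cite{Keener,DFY}; see also \cite{RPB}. The words $RL^k$ form the classical period-incrementing family \cite{Leonov,GAK}. Composite branches and first return maps are the usual tools for exhibiting adding and incrementing structures when a slope is below $-1$ \cite{GT,ASS,GASGS,book}. We claim no novelty for the words obtained in that way, such as $E_{P,Q}$ and $R^QL$, and other short words of our list may appear in published bifurcation diagrams. Rule \eqref{eq:u} also recalls the description of unimodal over-twist patterns by rotations \cite{BS}.

To our knowledge, the new results are the full family $O_{P,Q}$ with its existence windows, the completeness of the list for arbitrary slopes, the list of coexisting pairs, and Theorem \ref{th:bis}. They show what survives of the theorem of Gambaudo, Glendinning and Tresser \cite{GGT} for affine branches once contraction is dropped. There are still at most two stable codes. However, a word such as $R^3L^2$ is not the code of a rotation, and coexisting cycles need not be Farey neighbours.

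The proofs use constant slopes in an essential way, through \eqref{eq:back} and \eqref{eq:H}, so they do not cover general nonlinear branches. We have not described the chaotic attractors of \eqref{eq:f}.

\end{document}
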